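# Isolated symplectic singularities from gauge theories: necklace quivers and a classification in large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gauge theory with eight supercharges is called minimal if every non-zero Higgs vacuum breaks the gauge group completely. Hanany, Kumaran, Liu and Schedler found four families of minimal $\mathrm{Sp}(1)$ theories, and with them the isolated symplectic singularities $h\mathrm{SO}(N)$ and $i\mathrm{SO}(N)$. Here the gauge group is any compact connected group and the matter is arbitrary. If the group is simple, the four families are proved to be the only minimal theories. If the Higgs branch has quaternionic dimension at least $300$, the only others are $\mathrm U(1)$ theories with pairwise coprime charges. In small dimension, necklace quivers with gauge group $\mathrm{Sp}(1)^{a+b}$ give a new family $X(a,b)$, $1\le a\le b$, of isolated symplectic singularities of complex dimension four. Their Hilbert series are computed exactly. They are pairwise non-isomorphic, have trivial local fundamental group, and admit no Hamiltonian $\mathbb C^*$ action.

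## 1 Introduction

The Higgs branch of a $3d\ \mathcal N=4$ gauge theory is a hyper-Kähler cone, stratified according to the subgroup of the gauge group that a vacuum preserves. When all non-zero vacua break the gauge group completely, the cone is smooth away from its tip. Such theories are called *minimal* below. They are a natural source of isolated symplectic singularities, the elementary transitions of Hasse diagrams.

Beauville [1] asked for isolated symplectic singularities with trivial local fundamental group other than minimal nilpotent orbit closures. Answers include the fourfolds of [2] and the toric examples of [3]. Unitary quivers whose Coulomb branch has an isolated singularity were classified in [4], assuming the decay and fission conjecture, and abelian Coulomb branches were treated in [5].

On the Higgs branch side, Hanany, Kumaran, Liu and Schedler [6] studied $\mathrm{Sp}(1)$ with $N$ fundamental half-hypermultiplets and one in $\mathrm{Sym}^k$. They argued that the singularity is isolated exactly for $k=1,3,5,7$. The last three cases are the singularities $g\mathrm{SO}(N)$, $h\mathrm{SO}(N)$ and $i\mathrm{SO}(N)$.

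Minimal theories also occur in Riemannian geometry, since the link of the cone is a 3-Sasakian manifold. The $\mathrm U(1)$ examples are due to Boyer, Galicki and Mann [7], who also showed that tori of higher rank occur only in quaternionic dimension at most four [8]. Examples with gauge group $\mathrm{Sp}(1)\times\mathrm U(1)$ appear in [9].

This paper extends both the construction and the classification of [6].

**Theorem A.** *For integers $1\le a\le b$ there is a minimal $\mathrm{Sp}(1)^{a+b}$ theory whose Higgs branch $X(a,b)$ is an isolated symplectic singularity of complex dimension four. It has trivial local fundamental group and no non-trivial Hamiltonian $\mathbb C^*$ action. Distinct pairs $(a,b)$ give non-isomorphic analytic germs.*

**Theorem B.** *Consider a minimal theory with compact connected gauge group $K\neq1$ and Higgs branch of quaternionic dimension $d$. If $K$ is simple, or if $d\ge300$, then the theory is one of the following:*

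1. *$\mathrm U(1)$ with $d+1$ hypermultiplets of pairwise coprime non-zero charges;*
2. *$\mathrm{Sp}(1)$ with $N$ fundamental half-hypermultiplets and one in $\mathrm{Sym}^k$, where $k\in\{1,3,5,7\}$.*

*Moreover, if $K$ has rank at least two and semisimple rank $s$, then $d\le\max(6,2s)$.*

Every simply connected example in the works cited above has a Hamiltonian $\mathbb C^*$ action, apart from $i\mathrm{SO}(1)$, and that space is not among the $X(a,b)$. The links of the $X(a,b)$ are infinitely many simply connected 3-Sasakian seven-manifolds with finite automorphism group. The singularities $g\mathrm{SO}(N)$, $h\mathrm{SO}(N)$ and $i\mathrm{SO}(N)$ with $d\geq2$ are also shown to have trivial local fundamental group.

**Note on AI usage.** This paper was written by an AI model. No computer calculation was used.

**Organisation of the paper.** Section 2 collects general facts about minimal theories. Section 3 introduces the necklace quivers and determines their Higgsing and fundamental groups. Section 4 computes their Hilbert series and completes the proof of Theorem A. Section 5 proves Theorem B, and Section 6 discusses what remains open. Appendix A proves an inequality for irreducible representations.

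## 2 Hyper-Kähler Quotient Construction of Isolated Singularities

A theory is a pair $(K,V)$, where $K$ is a compact connected group and $V$ is a quaternionic representation. Let $G$ be the complexification of $K$ and $\mathfrak g$ its Lie algebra. The symbol $\dim$ always means complex dimension.

Let $Y\subset V$ be the zero fibre of the complex moment map $\mu$, given by the F-terms. Let $Z\subset Y$ be the subset where the real moment map also vanishes. The Higgs branch and its expected quaternionic dimension are
$$X=Z/K=Y/\!/G,\qquad d=\tfrac12\dim V-\dim G .$$
By the Kempf–Ness theorem, the closed $G$-orbits in $Y$ are those meeting $Z$. The stabiliser in $G$ of a point of $Z$ is the complexification of its stabiliser in $K$.

The theory is *null* if $Z=\{0\}$; quivers with this property are studied in [10]. It is *minimal* if $Z\ne\{0\}$ and $K$ acts freely on $Z\setminus0$. In a minimal theory $K$ acts faithfully on $V$.

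### 2.1 Null and Minimal Theories

Let $\Lambda\subset Y$ be the fibre over $0\in X$. The first lemma is a standard isotropy argument, familiar from the nilpotent varieties of [11].

**Lemma 2.1.** *One has $\dim\Lambda\le\frac12\dim V$. A null theory therefore has $\dim Y\le\frac12\dim V$ and $d\le0$.*

*Proof.* By the Hilbert–Mumford criterion, $\Lambda$ is a finite union of sets $G\cdot C$. Here $C$ is a component of the intersection of $Y$ with the positive weight space of a one-parameter subgroup. That weight space is isotropic, so $\omega(u,u')=0$ for $u,u'\in T_yC$.

For $\xi,\xi'\in\mathfrak g$, the pairings $\omega(\xi y,\xi'y)$ and $\omega(\xi y,u)$ equal $\langle\mu(y),[\xi,\xi']\rangle$ and $\langle d\mu(u),\xi\rangle$ up to sign. Both vanish, so $G\cdot C$ is isotropic. For a null theory $Y=\Lambda$, while in every theory $\dim Y\ge\dim V-\dim G$. ∎

**Lemma 2.2.** *In a minimal theory $d\ge1$, and $Y$ is a reduced complete intersection of dimension $\dim G+2d$. If $d\ge2$ and $K\ne1$, then $X$ is an isolated symplectic singularity of dimension $2d$.*

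*Proof.* The closure of any orbit in $Y\setminus\Lambda$ contains a free closed orbit, so the two orbits coincide. Hence $\mu$ is a submersion along $Y\setminus\Lambda$, and $Y\setminus\Lambda\to X\setminus0$ is a principal $G$-bundle over a symplectic manifold of dimension $2d$. Since $X$ is a non-zero cone, $d\ge1$.

By Lemma 2.1, $\dim\Lambda\le\dim G+d$. Thus $Y$ is a complete intersection which is smooth outside codimension $d$. It is therefore reduced. If $d\ge2$ it is normal, and so is $X$. The symplectic form then extends to a resolution by Flenner's theorem [12], because the singular locus of $X$ has codimension at least four.

Finally, $V^K=0$, so non-constant invariants have degree at least two. The Poisson bracket has degree $-2$ and so vanishes at the origin. If the origin were smooth, the symplectic form would extend non-degenerately across it. The origin is therefore singular. ∎

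### 2.2 Unbroken Subgroups

Let $\Phi$ be the set of roots. For a rational subspace $E$ of the weight space, let $2p(E)$ be the number of weights of $V$ in $E$, counted with multiplicity.

**Lemma 2.3.** *Let $(K,V)$ be minimal and let $H\neq1$ be a closed subgroup of $K$. Then $V^H$ is null for the identity component of the centraliser of $H$, and*
$$\dim V^H\le2\dim\mathfrak g^H. \tag{2.1}$$
*If $H$ is a torus, then*
$$\dim V^H\le2(\dim\mathfrak g^H-\dim H_{\mathbb C}). \tag{2.2}$$
*Equivalently, every proper rational subspace $E$ satisfies*
$$p(E)\le|\Phi\cap E|+\dim E. \tag{2.3}$$

*Proof.* By equivariance, the moment maps of $K$ restrict on $V^H$ to those of the centraliser. Their zero set is $Z\cap V^H=\{0\}$, so Lemma 2.1 gives (2.1). If $H$ is a torus, apply the same lemma to the centraliser modulo $H$. For (2.3), take the torus annihilated by $E$. ∎

### 2.3 Local Fundamental Group

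Since $X$ is a cone, its local fundamental group is $\pi_1(X\setminus0)$. Let $Y_{\rm nil}$ be the set of points of $Y$ annihilated by some non-zero nilpotent element of $[\mathfrak g,\mathfrak g]$.

**Lemma 2.4.** *If a minimal theory has $d\ge2$ and $\operatorname{codim}_YY_{\rm nil}\ge3$, then $\pi_1(X\setminus0)=1$.*

*Proof.* Let $\Sigma\subset Y$ be the closed set of points with positive-dimensional stabiliser. Its complement is smooth. A point of $\Sigma\setminus Y_{\rm nil}$ is conjugate to a point fixed by a circle $H$ in a maximal torus. Only finitely many pairs $(V^H,\mathfrak g^H)$ occur. By Lemmas 2.1 and 2.3,
$$\dim G\cdot(Y\cap V^H)\le\dim G-\dim\mathfrak g^H+\tfrac12\dim V^H\le\dim G-1 .$$
Hence $\Sigma$ has codimension at least three.

Grothendieck's purity theorem [13, Exp. X, Thm. 3.4] states that finite étale covers extend across subsets of codimension at least three in a local complete intersection. As $Y$ is contractible, $Y\setminus\Sigma$ has no non-trivial finite cover. The same holds for $Y\setminus\Lambda$, because $\Lambda$ has codimension at least two. It then holds for $X\setminus0$, because $G$ is connected.

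The link of $X$ is a compact Einstein manifold with positive Ricci curvature [7]. Its fundamental group is finite by Myers' theorem, and is therefore trivial. ∎

Write $[k]=\mathrm{Sym}^k\mathbb C^2$, and take the theories $V=N[1]+[k]$ of [6] with $k=3,5,7$. The condition $d\ge2$ means $N\ge3,2,1$ respectively. The kernel of a non-zero nilpotent element has dimension $N+1$, and the F-terms impose a non-trivial equation on it. Nilpotent lines form a $\mathbb P^1$, so $\dim Y_{\rm nil}\le N+1$. Since $\dim Y=2N+k-2$, the codimension is at least $N+k-3\ge3$.

Thus $g\mathrm{SO}(N)$, $h\mathrm{SO}(N)$ and $i\mathrm{SO}(N)$ have trivial local fundamental group when $d\ge2$. For $g\mathrm{SO}(N)$, this proves for the electric construction the statement conjectured for the magnetic one in [4].

## 3 Electric Quiver for $X(a,b)$

The decomposition $[1]\otimes[2]=[3]+[1]$ presents the $g\mathrm{SO}(N)$ theory as a single node with a doublet–triplet loop and $N-1$ further doublets. The loop can be lengthened to a necklace:
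$$\begin{array}{ccccccccc}
\boxed{\mathrm O(f_1)}&&\boxed{\mathrm O(f_2)}&&&&\boxed{\mathrm O(f_r)}&&\\
|&&|&&&&|&&\\
\mathrm{Sp}(1)_1&\to&\mathrm{Sp}(1)_2&\to&\cdots&\to&\mathrm{Sp}(1)_r&\to&\text{node }1
\end{array}$$
The gauge group is $K=\mathrm{Sp}(1)^r$ and the matter is
$$V=\bigoplus_{i\in\mathbb Z/r}\Big([1]_i\otimes[2]_{i+1}\ \oplus\ f_i\,[1]_i\Big).$$
The $f_i$ doublets at node $i$ are called flavours. Assume that their total number $F=\sum f_i$ is positive. Then $d=F$.

Order the flavours cyclically, and let $a_j\ge0$ be the number of arrows from the $j$-th flavour to the next, so that $\sum a_j=r$. The Higgs branch is denoted $X(a_1,\dots,a_F)$.

Write the field on an arrow as $x=u_+\otimes\xi+u_-\otimes\eta$, where $u_\pm$ is a basis of $[1]$ and $\xi,\eta\in[2]\simeq\mathfrak{sl}_2$. Up to non-zero constants, its F-term at the source is the Gram matrix of $\xi,\eta$ for the Killing form. Its F-term at the target is $[\xi,\eta]$. If $x=q\otimes\xi$, its real moment map at the target is proportional to $|q|^2[\xi,\xi^\dagger]$.

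### 3.1 Higgs Mechanism

**Proposition 3.1.** *For $r\ge2$, the necklace is minimal if and only if $F-f_i\le2$ for every $i$.*

The proof uses open *chains*. A chain has $m\ge1$ nodes, $m-1$ consecutive arrows, $F'$ flavours, and one extra doublet at its last node. It has $d=F'-2$.

Deleting a non-empty set $S$ of nodes from a necklace or a chain leaves a disjoint union of chains. Here an arrow pointing into $S$ becomes the extra doublet.

*Claim.* Let $g\in K$ have prime order $p$, and put $S=\{i:g_i\ne1\}$. If all the chains left by deleting $S$ are null, then $g$ fixes no non-zero point of $Z$.

*Proof of the claim.* Take a fixed point in $Z$, and let $x_i$ be its field on the arrow leaving node $i$. A non-trivial element of $\mathrm{Sp}(1)$ fixes no non-zero doublet. Hence all doublets at nodes of $S$ vanish, as do all arrows from $S$ to its complement.

Now take an arrow $x_i$ with $i\notin S$ and $i+1\in S$. It has the form $q\otimes v$ for a real unit vector $v\in[2]$, for the following reasons.

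- If $p$ is odd, $g_{i+1}$ acts on the triplet as a non-trivial rotation, and $v$ is its axis.
- If $p=2$, then $g_j=-1$ for all $j\in S$, so every arrow with source in $S$ vanishes. Only $x_i$ contributes to the moment maps at node $i+1$. The F-term gives $[\xi,\eta]=0$, so $x_i=q\otimes\zeta$ for some $\zeta\in\mathfrak{sl}_2$. If $x_i\neq0$, the real moment map makes $\zeta$ normal. A normal traceless $2\times2$ matrix is a complex multiple of an element of $\mathfrak{su}(2)$.

Such an arrow contributes at node $i$ exactly as the doublet $q$ does. The fields with source outside $S$ therefore solve the equations of the remaining chains, and so they vanish. This finishes the case $p=2$.

For odd $p$, the arrows inside $S$ remain. Conjugate $g$ into the maximal torus. The weights of $x_i$ are $\pm\varepsilon_i$, $\pm(\varepsilon_i+2\varepsilon_{i+1})$ and $\pm(\varepsilon_i-2\varepsilon_{i+1})$. The first pair is not fixed by $g$, and at most one of the other two is.

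Each surviving arrow is thus a single hypermultiplet of charge $\varepsilon_i\pm2\varepsilon_{i+1}$. These charges are linearly independent, because they reduce modulo $2$ to distinct basis vectors. The moment maps of the torus then force each hypermultiplet to vanish. ∎

*Proof of Proposition 3.1.* First, every chain with $F'\le2$ is null. This follows by induction on its length. A non-trivial compact Lie group contains an element of prime order, so the claim and the induction hypothesis show that $K$ acts freely on $Z\setminus0$. If $Z\ne\{0\}$, the chain would be minimal with $d\le0$, contradicting Lemma 2.2.

Suppose that $F-f_i\le2$ for all $i$. Every chain cut from the necklace then has at most two flavours, so the action on $Z\setminus0$ is free. Also $Z\ne\{0\}$, by Lemma 2.1.

Suppose instead that $F-f_i\ge3$. The chain left by deleting node $i$ has $d\ge1$, so it has a non-zero vacuum. Replacing its extra doublet $q$ by $q\otimes v$ gives a vacuum of the necklace. This vacuum is fixed by the rotations about $v$ at node $i$. ∎

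By Lemma 2.2, every $X(a,b)$ is an isolated symplectic singularity of dimension four. The other minimal necklaces with $r\ge2$ and $F\ge2$ give $X(1,1,1)$ and $X(0,1,1)$ in dimension six, and $X(0,1,0,1)$ in dimension eight.

### 3.2 Local Fundamental Group of the Necklaces

**Proposition 3.2.** *For a minimal necklace with $r\geq 2$ and $F\ge2$, one has $\pi_1(X\setminus0)=1$.*

*Proof.* Since $\dim Y=3r+2F$, by Lemma 2.4 it is enough to show that
$$\dim Y_{\rm nil}\le3r+F-1 .$$
Let $e=(e_i)\neq0$ be nilpotent and annihilate $y\in Y$. No field is charged under two different maximal arcs of the support of $e$. One may therefore assume that the support $S$ is a single arc or the whole necklace. Put $m=|S|$, and let $f_S$ be the number of flavours on $S$.

The conjugates of the line $\mathbb Ce$ form a family of dimension $2m-1$. Fix $e$, with $e_iu_-=u_+$ and $e_iu_+=0$ for $i\in S$. The condition $ey=0$ restricts the fields as follows.

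| Field | Condition | Dimension |
|---|---|---|
| flavour on $S$ | multiple of $u_+$ | 1 |
| arrow entering $S$ | $\xi,\eta\in\mathbb Ce_{i+1}$ | 2 |
| arrow inside $S$ | $\xi$ in the Borel subalgebra containing $e_{i+1}$, and $\eta=-[e_{i+1},\xi]$ | 2 |
| arrow leaving $S$ | $\eta=0$ | 3 |

At a node $i\in S$, one component of the F-term has the form
$$(\xi_i,\xi_i)+(\text{sum of squares of the flavours at }i)+(\text{function of }x_{i-1})=0. \tag{3.1}$$
The quadratic form $(\xi_i,\xi_i)$ is non-zero on the allowed values of $x_i$.

*Suppose $m<r$.* Choose the entering arrow and the flavours on $S$ freely, and then solve (3.1) successively along the arc. The fields meeting $S$ contribute at most
$$2+f_S+(m-1)+2=m+3+f_S$$
dimensions. The entering arrow has zero Gram matrix and the leaving arrow has $[\xi,\eta]=0$. Neither contributes to the F-terms outside $S$.

The remaining fields thus solve the F-terms of a null chain with its extra doublet removed. That theory is again null, so by Lemma 2.1 these fields contribute at most $3(r-m-1)+F-f_S$ dimensions. Adding $2m-1$ gives the total $3r+F-1$.

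*Suppose $m=r$.* Start at a node carrying a flavour, and choose its outgoing arrow freely. Solve (3.1) successively for the other $r-1$ arrows. The last equation constrains the flavours at the starting node. The total is at most
$$(2r-1)+2+(r-1)+(F-1)=3r+F-1 .\qquad∎$$

## 4 Higgs Branch Hilbert Series

For a minimal theory $Y$ is a reduced complete intersection, so the Hilbert series is the Weyl integral of $\mathrm{PE}[t\chi_V-t^2\chi_{\mathfrak g}]$. Here $\mathrm{PE}$ is the plethystic exponential. The integral is evaluated by expanding in Hall–Littlewood functions, a gluing technique taken from [14, 15].

### 4.1 General Necklace

Let $\chi_n$ be the character of $[n]$, with $\chi_{-1}=0$ and $\chi_{-2}=-1$. Put $D(z)=(1-t^2z^2)(1-t^2z^{-2})$ and
$$\psi_n=\sum_{k\ge0}t^{2k}\chi_{n+2k}=\frac{\chi_n-t^2\chi_{n-2}}{D},\qquad P_0=\frac1{1-t^4},\qquad P_n=\frac1{1-t^2}\quad(n\ge1).$$

**Arrows.** An arrow contributes
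$$\mathrm{PE}[t\chi_1(y)\chi_2(z)]=\sum_{n\ge0}P_n\,t^n\,\psi_n(y)\,\psi_{2n}(z). \tag{4.1}$$
To prove this, recall the covariants of two binary quadratics $\xi,\eta$ [16]. They form a free module over the polynomial ring in $\xi$, $\eta$ and the three Gram entries, with basis $1$ and $[\xi,\eta]$. The coefficient of $\chi_{2L}(z)$ on the left of (4.1) is therefore
$$\frac{t^L\chi_L(y)+t^{L+1}\chi_{L-1}(y)}{(1-t^2)D(y)} .$$
On the right, the coefficient has the same denominator and the numerator
$$t^{2L}+\sum_{n=1}^Lt^{2L-n}(\chi_n-t^2\chi_{n-2}).$$
This telescopes to $t^L\chi_L+t^{L+1}\chi_{L-1}$.

**Nodes and flavours.** Let $\langle\,\cdot\,\rangle$ denote the $\mathrm{Sp}(1)$ integral with the F-term factor $(1-t^2)D$ inserted. Then
$$\langle\psi_m\psi_n\rangle=\delta_{mn}/P_n,\qquad \langle\psi_m\psi_n\,\mathrm{PE}[t\chi_1]\rangle=t^{|m-n|}. \tag{4.2}$$
Take $m\le n$ and use $D\psi_m=\chi_m-t^2\chi_{m-2}$. The first identity follows from orthogonality of characters.

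For the second, $\mathrm{PE}[t\chi_1]=\sum_jt^j\chi_j$. By the Clebsch–Gordan rule, its Haar integral against $\chi_l\chi_{l'}$ is $t^{l'}\chi_l(t)$ for $0\le l\le l'$. The same formula holds for $l=-1,-2$. Since $\chi_m(t)-t^2\chi_{m-2}(t)=t^{-m}(1+t^2)$, the second integral equals
$$(1-t^2)\,t^{-m}(1+t^2)\sum_{k\geq0} t^{n+4k}=t^{n-m}.$$

**Gluing.** Because $\psi_n=\chi_n+O(t^2)$, the $\psi_n$ form a $t$-adic basis. Thus (4.2) gives
$$\mathrm{PE}[t\chi_1]\,\psi_m=\sum_nP_n\,t^{|m-n|}\,\psi_n .$$
Going round the necklace, an arrow changes the label from $n$ to $2n$ with weight $t^n$. Its factor $P_n$ is cancelled by the integral at its source. A flavour changes the label from $m$ to any $n$ with weight $P_nt^{|m-n|}$. With $m_{F+1}=m_1$, the result for every minimal necklace is
$$\mathrm{HS}[X(a_1,\dots,a_F)]=\sum_{m_1,\dots,m_F\ge0}\ \prod_{j=1}^FP_{m_j}\,t^{(2^{a_j}-1)m_j+|2^{a_j}m_j-m_{j+1}|}. \tag{4.3}$$

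### 4.2 $X(a,b)$

Put $A=2^a$ and $B=2^b$. Formula (4.3) becomes
$$\mathrm{HS}[X(a,b)]=\sum_{m,n\ge0}P_mP_n\,t^{2\Delta(m,n)},\qquad \Delta=\max(Am,n)+\max(Bn,m)-m-n. \tag{4.4}$$

**Absence of symmetry.** Let $a,b\ge1$. Then $\Delta(m,0)=Am$, $\Delta(0,n)=Bn$, and in general $\Delta\ge m+n$. Every non-constant homogeneous function therefore has degree at least four, and every Hamiltonian derivation raises degrees.

Such a derivation acts nilpotently on the Zariski cotangent space at the origin. The generator of a non-trivial $\mathbb C^*$ action acts there by a non-zero semisimple map, so it cannot be Hamiltonian.

An infinitesimal automorphism of the 3-Sasakian link has a complex moment map of degree two. It must vanish, so the link has finite automorphism group.

**Volume.** The function $\Delta$ is linear on the three cones between the successive rays $(1,0)$, $(B,1)$, $(1,A)$, $(0,1)$. Its values on these vectors are $A$, $AB-1$, $AB-1$, $B$. The three determinants are $1$, $AB-1$, $1$. Hence
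$$v:=\lim_{t\to1}(1-t)^4\,\mathrm{HS}=\frac14\int_{\mathbb R_{\geq0}^2}e^{-2\Delta}=\frac{1+2^{-a}+2^{-b}}{16\,(2^{a+b}-1)}. \tag{4.5}$$

The number $v$ is an invariant of the analytic germ, by the following two results.

- On a quasi-regular Ricci-flat Kähler cone with smooth link, the valuation defined by the grading minimises the normalised volume [17]. Here the minimum is $4^4v$.
- This minimum equals the infimum of $\mathrm{lct}(\mathfrak a)^4\,\mathrm{mult}(\mathfrak a)$ over ideals $\mathfrak a$ primary to the maximal ideal [18]. It therefore depends only on the completed local ring.

For $a,b\ge1$ and $r=a+b$, formula (4.5) gives
$$\frac1{2^r-1}<16v<\frac1{2^{r-1}-1}.$$
So $v$ determines $r$. It then determines both $AB$ and $A+B$, and hence $\{a,b\}$. Together with Section 3, this proves Theorem A. ∎

### 4.3 Interesting Cases

**$X(0,1)=g\mathrm{SO}(3)$.** Formulae (4.4) and (4.5) give $1+3t^2+13t^4+\cdots$ and $v=5/32$. Both agree with the highest weight generating function in [6].

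**$i\mathrm{SO}(1)$.** The Hilbert series in [6] has $v=88/(6\cdot8\cdot12\cdot20)=11/1440$. Equality with (4.5) would require $r=4$ and $2^{-a}+2^{-b}=5/6$. Thus $i\mathrm{SO}(1)$ is not one of the $X(a,b)$.

**$X(1,1)$ and $X(1,1,1)$.** Node $i$ sees $3+f_i$ doublets, so it has a Witten anomaly when $f_i$ is even. This has no effect on the quotient construction. These two theories have no Witten anomaly at any node, and the first has Hilbert series $1+5t^4+6t^6+\cdots$.

**One flavour.** For $F=1$, formula (4.3) is the Hilbert series of the Klein singularity $D_{2^r+1}$. The case $r=1$ is $g\mathrm{SO}(2)=D_3$.

## 5 Higgs Mechanism for General Gauge Groups

Throughout this section $(K,V)$ is minimal. By Lemma 2.2,
$$\dim V>2\dim G. \tag{5.1}$$
By (2.3) with $E=0$, the representation $V$ has no zero weight.

### 5.1 Rank One

Let $K=\mathrm U(1)$. By (2.1), each prime divides at most one charge.

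Let $K$ be non-abelian of rank one. Since there is no zero weight, $K=\mathrm{Sp}(1)$ and every summand $[k]$ has $k$ odd. An element of order three has centraliser $\mathrm U(1)$. By (2.1), at most one pair of weights is divisible by three. So at most one summand has $k\ge3$, and none has $k\ge9$.

Conversely, in these theories an element of prime order fixes at most one hypermultiplet, which the moment map of the maximal torus sets to zero. They are therefore minimal whenever $d\ge1$. These are the two lists in Theorem B.

### 5.2 Large Dimension

Let $K$ have rank $r\ge2$ and semisimple rank $s$. The first step adapts Plotkin's averaging argument for codes [19] to the virtual representation $U=V-2\mathfrak g$, which has dimension $2d$.

**Proposition 5.1.** *One has $d\le\max(6,2s)$.*

*Proof.* Put $\rho=\max(2,s)$, and let $L$ be the character lattice of a maximal torus modulo $3$. The roots span a subspace $L_0\subset L$ of dimension at most $\rho$. Each root is non-zero in $L$, since $\langle\alpha,\alpha^\vee\rangle=2$. The weights of $V$ span $L$ by faithfulness.

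Choose $r-\rho$ weights that are independent modulo $L_0$. Let $\Gamma\simeq\mathbb Z_3^\rho$ be their common kernel in the 3-torsion of the torus. No root is trivial on $\Gamma$, whereas the chosen weights and their negatives are. Hence
$$\dim U^\Gamma\ge2(r-\rho)-2r=-2\rho .$$

The group $\Gamma$ has $(3^\rho-1)/2$ subgroups $C$ of order three. A non-trivial character is trivial on $(3^{\rho-1}-1)/2$ of them. Summing (2.1) over these subgroups gives
$$0\ge\sum_C\dim U^C=3^{\rho-1}\dim U^\Gamma+(3^{\rho-1}-1)\,d .$$
Thus $d\le2\rho+2\rho/(3^{\rho-1}-1)$. This bound is $6$ for $\rho=2$, and it is less than $2\rho+1$ for $\rho\ge3$. ∎

**Proposition 5.2.** *One has $d<300$.*

The idea is that large $d$ forces every simple factor to have so much charged matter that $d>2s$.

*Proof.* Suppose $d\ge300$. Proposition 5.1 then gives $d\le2s$. Let $\mathfrak g_i$ be the simple ideals of $\mathfrak g$, with dual Coxeter numbers $h_i$, and set
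$$\beta_i=2\dim\mathfrak g_i+4\operatorname{rank}\mathfrak g_i,\qquad M_i=8h_i+590 .$$
Let $H_i$ be the circle generated by the coroot of a long root of $\mathfrak g_i$. Exactly $4h_i-6$ roots are charged under it. For a representation $R$, let $\varphi_i(R)$ be the fraction of its weights that are charged under $H_i$.

Decompose $V$ into complex irreducible summands $R$. Inequality (2.2) for $H_i$ gives
$$\sum_R\varphi_i(R)\dim R\ \ge\ 2d+2(4h_i-6)+2\ \ge\ M_i .$$
It follows that the numbers
$$\sigma_i(R)=\beta_i\min\Big(1,\ \frac{\varphi_i(R)\dim R}{M_i}\Big)$$
satisfy $\sum_R\sigma_i(R)\ge\beta_i$. Appendix A proves that
$$\sum_i\sigma_i(R)<\dim R-1\qquad\text{whenever }\dim R>1. \tag{5.2}$$
When $\dim R=1$, both sides vanish. Some summand has $\dim R>1$, since $s>0$.

The central charges of the summands span a space of dimension $r-s$ and are closed under negation. There are therefore at least $2(r-s)$ summands. Summing (5.2) over them gives
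$$\dim V>\sum_i\beta_i+2(r-s)=2\dim G+4s .$$
This says that $d>2s$, a contradiction. ∎

### 5.3 Simple Gauge Groups

Suppose that $K$ is simple of rank at least two. Applying (2.3) to lines gives two rules.

- **(L1)** A line containing no root contains at most one pair $\pm\lambda$ of weights of $V$, counted with multiplicity.
- **(L2)** A line containing a root contains at most three such pairs.

Since there is no zero weight, every summand contains a non-zero minuscule weight. This excludes $G_2$, $F_4$ and $E_8$. The minuscule weight has the largest multiplicity in its summand.

Outside type $C$, which is taken to include $B_2$, a minuscule weight is not proportional to a root. By (L1), the summands are then pairwise distinct and have all weight multiplicities equal to one. By the classification of such representations [20, Thm. 4.6.3], those without a zero weight are the minuscule representations and, in type $A$, the symmetric powers and their duals. No summand is orthogonal, since orthogonal summands of a symplectic representation have even multiplicity.

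#### 5.3.1 Types $E$, $B$ and $D$

For $E_6$ and $E_7$ one has $\dim V\le56$, contradicting (5.1).

For $B_n$ with $n\geq3$ and $D_n$ with $n\geq4$, only spinors can occur. By (5.1), and because the spinors of $D_8$ are orthogonal, there are two possibilities. Either $\dim V=2^n$ with $n\ge9$, or the type is $D_n$ and $\dim V=2^{n-1}$ with $n\ge10$.

The hyperplane $E=\{\lambda_1=\lambda_2\}$ has $p(E)=\frac14\dim V$. The right side of (2.3) is $2(n-2)^2+n+1$ for $B_n$ and $2(n-2)(n-3)+n+1$ for $D_n$. In the three smallest cases, (2.3) would read $128\le108$, $128\le94$ and $128\le123$. It also fails for all larger $n$, as the left side doubles at each step.

#### 5.3.2 Type $A_{n-1}$

A summand that is not self-dual is isotropic. Any vector in it with vanishing real moment map therefore lies in $Z$.

For $k\ge2$, the polynomial $\sum z_i^k\in\mathrm{Sym}^k\mathbb C^n$ is fixed by an irreducible subgroup of $\mathrm U(n)$, so its $\mathfrak{su}(n)$ moment map vanishes. It is also fixed by a 3-cycle, contradicting minimality. Hence $V$ is a sum of distinct exterior powers.

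The powers $\Lambda^1,\Lambda^2$ and their duals have total dimension at most $n(n+1)\le2\dim G$. For $n=6$, all the powers together have dimension $62<70$. By (5.1), it follows that $n\ge7$ and that some $\Lambda^k$ with $3\le k\le n/2$ occurs.

*Case $k=3$.* Split $\mathbb C^n$ into orthogonal blocks of dimensions $3$, $7$ and $8$. On these take the volume form, the $G_2$ form and the Cartan form of $\mathfrak{su}(3)$ respectively. Each has a stabiliser acting irreducibly on its block, so its unitary moment map there is a positive scalar. Rescale the forms so that these scalars agree. Their sum lies in $Z$ and has a non-trivial stabiliser.

*Case $k\ge4$.* Here $n\ge9$, because $\Lambda^4\mathbb C^8$ is orthogonal. Partition the indices into four pairs $I_1,\dots,I_4$, a set $J$ of size $k-4$, and a non-empty set $J'$ of size $n-k-4$. Write $\varepsilon_I=\sum_{i\in I}\varepsilon_i$. The four weights
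$$\tfrac12\big[(\varepsilon_J-\varepsilon_{J'})\pm(\varepsilon_{I_1}-\varepsilon_{I_2})\pm(\varepsilon_{I_3}-\varepsilon_{I_4})\big]$$
span a three-dimensional space $E$ with $p(E)\ge4$. This space contains no root unless $|J|=|J'|=1$. So (2.3) fails unless $(n,k)=(10,5)$.

In that last case, take the hyperplane orthogonal to $(4,4,-1,\dots,-1)$. It has $p(E)\ge70$, contains $58$ roots and has dimension $8$. Again (2.3) fails.

#### 5.3.3 Type $C_n$

All weights have odd coordinate sum. Thus (L2) applies to the coordinate axes and (L1) to all other weights. Call the latter *off-axis*.

Let $n=2$. The involution $g=\mathrm{diag}(1,-1)\in\mathrm{Sp}(2)$ is conjugate to $-g$, so it fixes half of $V$. Inequalities (2.1) and (5.1) give $20<\dim V\le24$. Hence $V$ is $6\cdot\mathbf4$, $\mathbf{16}+2\cdot\mathbf4$ or $\mathbf{20}+\mathbf4$. Each has at least four pairs of weights on an axis, contradicting (L2).

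Let $n\ge3$, and let $\lambda$ be the highest weight of a summand. Suppose that $i<j$ are successive positions of non-zero Dynkin labels of $\lambda$. Then $\lambda-\alpha_i-\dots-\alpha_j$ is off-axis and has multiplicity at least two, contradicting (L1). Hence $\lambda=m\omega_k$ with $m$ and $k$ odd. Three cases can be excluded.

- If $m\ge3$ and $k\ge3$, the weights $m\omega_k$ and $\omega_k$ violate (L1).
- If $m\ge3$ and $k=1$, the weights $m\varepsilon_1$ and $(m-2)\varepsilon_1$ have total multiplicity $n+1$, violating (L2).
- If $m=1$ and $k\ge5$, then $\omega_{k-2}$ has multiplicity $n-k+1$, so $k=n$. Next, $\omega_{n-4}$ has multiplicity two, so $n=5$. The involution $\mathrm{diag}(-1,-1,-1,-1,1)$ then fixes $32+48+4=84$ dimensions of this summand. Its centraliser has dimension $39$, violating (2.1).

Only $\omega_1$ and $\omega_3$ remain. The axes carry at most $6n$ weights in total, so $\omega_3$ must occur by (5.1). In that summand $\varepsilon_1$ has multiplicity $n-2$, so $n\le5$. Therefore
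$$\dim V\le6n+8\tbinom n3=26,\ 56,\ 110\qquad(n=3,4,5).$$
The corresponding values of $2\dim G$ are $42$, $72$ and $110$, contradicting (5.1).

No simple group of rank at least two has a minimal theory. With Sections 5.1 and 5.2, this proves Theorem B. ∎

## 6 Conclusion

The four $\mathrm{Sp}(1)$ families of [6] exhaust the minimal theories with simple gauge group. Together with the $\mathrm U(1)$ theories, they exhaust those with non-trivial connected gauge group and $d\ge300$. Freeness passes to the identity component, so in this range disconnected groups add only finite quotients of these Higgs branches and of flat space. Already for $d=2$, products of $\mathrm{Sp}(1)$ give infinitely many new simply connected singularities.

The constant $300$ is not expected to be optimal. The example $X(0,1,0,1)$ shows that it cannot be lowered below $5$, and the intermediate range remains open. Theories in which a non-trivial subgroup acting on the matter is unbroken on the whole Higgs branch are not covered by Theorem B.

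Formula (4.3) has the shape of a monopole formula [21] for $\mathrm{Sp}(1)^F$, with edges whose lacing is a power of two. It would be interesting to find a magnetic quiver that explains this.

## Appendix A: An Inequality for Irreducible Representations

This appendix proves (5.2). Let $W$ be a non-trivial irreducible representation, of dimension $w$, of a simple Lie algebra. With $\beta,\varphi,h$ as in Section 5.2, put
$$u=\beta\varphi,\qquad \ell=\frac{u}{8h+590}\le\frac u{600}.$$
Call $W$ *defining* if the algebra acts as all of $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$, or $\mathfrak{so}(W)$, with $w\ge5$ in the last case.

### Single Factors

The following facts use only the standard lists of small irreducible representations [22, 23].

**(a)** The sum of $\beta$ over the simple ideals of a semisimple subalgebra of $\mathfrak{sl}_w$ is at most $2w^2+4w-6\le\frac83w^2$.

**(b)** For defining representations of $\mathfrak{sl}_w$, $\mathfrak{sp}_w$ and $\mathfrak{so}_w$, one has $\varphi=2/w,\ 2/w,\ 4/w$ and $h=w,\ w/2+1,\ w-2$ respectively. Then $u$ is at most $4w+8-12/w$, $2w+6$ and $4w+4$. In all three cases
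$$u\le7w,\qquad \ell\le\frac{w+3}{2w+140}.$$

**(c)** For non-defining $W$ one has $u\le\beta\le7w$. It suffices to check the smallest such representation of each algebra.

| Algebra | Largest $\beta/w$ |
|---|---|
| $\mathfrak{sl}_2,\ \mathfrak{sl}_3,\ \mathfrak{sl}_4$ | $10/3,\ 24/6,\ 42/10$ |
| $\mathfrak{sl}_m$, $m\ge5$ | $4(m+3)/m$ |
| $\mathfrak{sp}_m$ with $m\geq4$, and $\mathfrak{so}_m$ with $m\ge15$ | less than $4$ |
| $\mathfrak{so}_7,\dots,\mathfrak{so}_{14}$ | $54/8,\ 72/28,\ 88/16,\ 110/16,\ 130/32,\ 156/32,\ 180/64,\ 210/64$ |
| $G_2,F_4,E_6,E_7,E_8$ | $36/7,\ 120/26,\ 180/27,\ 294/56,\ 528/248$ |

**(d)** Every non-defining $W$ is of at least one of three kinds:

- (i) $u\le245$;
- (ii) $w\ge\beta+2$;
- (iii) $h\ge28$, $w\ge h(h-1)/2$, $\beta\le4.5w$ and $u\le8h+24$.

To see this, assume that $\beta>245$ and $w\le\beta+1$. The algebra is then $\mathfrak{sl}_m$ with $m\ge11$, or $\mathfrak{so}_m$ or $\mathfrak{sp}_m$ with $m\ge16$, or $E_7$ or $E_8$. Up to duality, the possibilities for $W$ are as follows.

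| $W$ | $\varphi$ | Upper bound for $u$ |
|---|---|---|
| $\Lambda^3$ of $\mathfrak{sl}_m$, $11\le m\le16$ | at most $6/m$ | $216$ |
| spinors of $\mathfrak{so}_{16},\mathfrak{so}_{17},\mathfrak{so}_{18}$ | $1/2$ | $171$ |
| $\mathbf{56},\ \mathbf{133},\ \mathbf{248}$ | $24/56,\ 66/133,\ 114/248$ | $243$ |
| classical two-index tensors, including adjoints | at most twice the defining value | $8h+24$ |

The first three rows are of kind (i). In the last row, $u>245$ forces $h\ge28$. These tensors have $w\ge h(h-1)/2$ and $\beta/w\le4(h+3)/h$, so they are then of kind (iii).

### Tensor Products

Let $R$ be irreducible of dimension $n>1$. Write it as a tensor product of non-trivial representations $W_1,\dots,W_k$ of distinct simple ideals, with $w_1\ge\dots\ge w_k\geq2$. Put $x_i=\min(\beta_i/n,\ell_i)$. Inequality (5.2) is equivalent to
$$\sum_ix_i+\frac1n<1. \tag{A.1}$$

A sum of integers that are at least two is at most their product. By (a), this gives
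$$\sum_{i>j}x_i\le\frac{8w_j}{3n}\sum_{i>j}w_i\le\frac{8}{3\,w_1\cdots w_{j-1}}. \tag{A.2}$$
Put $q_i=n/w_i$. Applying (a) to all the factors other than the $i$-th gives
$$\sum_{j\ne i}x_j+\frac1n\le\frac{2q_i^2+4q_i-5}{q_iw_i}. \tag{A.3}$$

**Case 1: $w_1\le11$.** By (b) and (c), each $x_i\le77/600<0.13$. If $k\le3$, the left side of (A.1) is less than $0.39+0.5$. If $k\ge4$, then (A.2) with $j=4$ bounds it by $0.52+\frac13+\frac1{16}<1$.

From now on assume $w_1\ge12$.

**Case 2: some $W_i$ of kind (ii) has $q_i\le2$.** If $q_i=1$, the left side of (A.1) is at most $(\beta_i+1)/w_i<1$. If $q_i=2$, then $w_i=w_1$ and $x_i<\frac12$. The right side of (A.3) is at most $\frac{11}{24}$, so (A.1) holds.

**Case 3: some $W_i$ of kind (iii) has $q_i\le9$.** The right side of (A.3) is less than $22/w_i$. For $h_i\ge28$,
$$\frac{22}{w_i}\le\frac{44}{h_i(h_i-1)}<\frac{566}{8h_i+590}\le1-\ell_i ,$$
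so (A.1) holds.

**Case 4: all remaining representations.** Every factor satisfies $x_i\le\frac12-\frac2{w_1}$, as follows.

- A defining factor has $x_i\le\frac{w_1+3}{2w_1+140}=\frac12-\frac{67}{2w_1+140}$, which suffices for $w_1\ge12$.
- A factor of kind (i) has $x_i\le\min(7w_1,245)/600$. Then $x_i+2/w_1\le\frac{245}{600}+\frac2{35}<\frac12$.
- A factor of kind (ii) has $q_i\ge3$, so $x_i<\frac13$.
- A factor of kind (iii) has $q_i\ge10$, so $x_i\le0.45$. In this case $w_1\ge378$.

Use this bound for the first two factors and (A.2) with $j=2$ for the rest. Then
$$\sum_ix_i+\frac1n\le1-\frac4{w_1}+\frac8{3w_1}+\frac1{w_1}<1 .\qquad∎$$
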